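\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{\bf Pyramidal fronts and fronts with changing shape\\ for balanced bistable equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent When a bistable reaction term is balanced, the planar front is at rest and cannot be used to build pyramidal fronts. We construct a substitute for it: two nearly parallel interfaces at logarithmic distance, joined along an edge which recedes with logarithmically small speed. Any finite number of such edges can be mixed. In dimensions $N\ge4$ and for every speed, this gives families of monotone traveling fronts with arbitrarily many parameters, and every convex body circumscribed about a ball of $\R^{N-2}$ is the limit shape of the cross-sections of such a front. Analogous entire solutions exist for $N\ge3$. In the plane we obtain monotone transition fronts which are not traveling fronts: their mean tip speed passes from zero to any prescribed positive value.
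\vskip 0.1cm
\noindent\textit{Keywords: Allen--Cahn equation; Entire solutions; Traveling fronts; Transition fronts.}

\noindent\textit{MSC2020: 35B08; 35C07; 35K57.}
\end{abstract}

\section{Introduction}

This paper is about entire solutions of the reaction-diffusion equation
\be\label{RD}
\partial_tu-\Delta u=f(u)\quad\text{in }\R\times\R^N,
\ee
with $N\ge2$ and $|u|\le1$. The function $f\in C^3([-1,1])$ is bistable: for some $\theta\in(-1,1)$,
\be\label{bistable}
f(\pm1)=0,\quad f'(\pm1)<0,\quad f<0\text{ in }(-1,\theta),\quad f>0\text{ in }(\theta,1).
\ee
We assume throughout that it is balanced,
\be\label{balanced}
\int_{-1}^1f(u)\,du=0.
\ee
The main example is the Allen--Cahn nonlinearity $f(u)=u-u^3$. Under \eqref{balanced} the planar front is the stationary solution $g$ given by
\[
g''+f(g)=0,\qquad g(-\infty)=1,\quad g(0)=0,\quad g(+\infty)=-1.
\]

If \eqref{balanced} fails, the planar front moves, and many other fronts can be built from it. There are V-shaped and conical fronts \cite{NT,HMR}, pyramidal fronts \cite{T1}, and the transition front of Hamel \cite{H}, which is steady in no moving frame. Guo and Wang \cite{GW} mixed an arbitrary finite number of planar fronts, with arbitrary shifts, into an entire solution which is monotone in one direction. They also raised the problem of classifying entire solutions with this monotonicity. All these constructions depend on the fact that the planar speed is not zero.

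Far fewer solutions are known in the balanced case. By a \emph{monotone traveling front} with speed $c>0$ we mean a solution which, after a rotation, has the form $U(X',X_N-ct)$ with
\be\label{MTF}
\partial_{X_N}U>0,\qquad U(X',\pm\infty)=\pm1\quad\text{for every }X'\in\R^{N-1}.
\ee
Conical fronts do not exist \cite{HM}. Chen, Guo, Hamel, Ninomiya and Roquejoffre \cite{CGHNR} found, for every $c>0$, an axially symmetric monotone front. Its interface is asymptotic to a paraboloid if $N\ge3$ and to a hyperbolic cosine if $N=2$. Gui \cite{G} proved that monotone fronts in the plane are symmetric, and asked whether in higher dimensions they are all axially symmetric or trivial extensions of such fronts. Taniguchi \cite{T2} gave a negative answer by constructing fronts whose cross-section has a major and a minor axis. Non-monotone fronts were found in \cite{DKW}. Among entire solutions which do not travel, there are one-dimensional solutions with several colliding layers \cite{CGN,H}, and the limits of traveling fronts as $c\to+\infty$ \cite{T3}. As far as we know, no analogue of the pyramidal fronts has been found, and no transition front which is monotone in time and in a space direction but changes its shape.

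We show that both exist. The planar front has to be replaced by another building block. Two parallel interfaces attract each other, and they need a time of order $e^{2\mu h}$ to collide from distance $2h$, where
\[
\mu:=\sqrt{-f'(1)}.
\]
Suppose that the phase between them ends along an edge. The edge should look like a grim reaper of width $2h$, so it should recede with speed $\pi/(2h)$. At time $s$ before the collision this speed is about $\pi\mu/\log s$. It tends to zero as $s\to+\infty$, but the distance covered is still much larger than the diffusive length $\sqrt s$. We prove that such edges exist as exact entire solutions, and that this small speed is enough to mix them.

The geometry resembles that of the ancient mean curvature flows in slabs studied by X.-J. Wang \cite{W} and by Bourni, Langford and Tinaglia \cite{BLT2}, where circumscribed polytopes also appear. Our solutions are not obtained by perturbing such flows. Their thickness is unbounded and is fixed by the attraction between the two interfaces.

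\section{Main results}

We write the space variable as $(x,y)\in\R\times\R^{N-1}$. Given a vector $b\in\R^{N-1}$, possibly zero, we set
\[
a:=|b|^2,\qquad s:=b\cdot y-t.
\]

\begin{definition}\label{defB}
A \emph{double layer} is a solution $B:\R^2\to(-1,1)$ of
\be\label{eqB}
B_{xx}+aB_{ss}+B_s+f(B)=0
\ee
which is even in $x$, nonincreasing in $|x|$, and satisfies $B_s>0$, $B(x,\pm\infty)=\pm1$ and $B(0,0)=0$.
\end{definition}

Then $B(x,b\cdot y-t)$ solves \eqref{RD}. For $a>0$, the existence of a double layer is the case $N=2$, $c=1/\sqrt a$ of the existence theorem of \cite{CGHNR} (see also \cite[Theorem A]{G}): take $B(x,s)=U(x,cs)$. For $a=0$ it describes the collision of two layers on the line, see \cite{CGN} and Section~3. We fix one double layer for each $a\ge0$. The set $\{B>0\}$ has the form $\{s>0,\ |x|<h(s)\}$, and $h(s)\sim(2\mu)^{-1}\log s$ as $s\to+\infty$.

Our first result provides the building block.

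\begin{theorem}[Edge solutions]\label{Th1}
Let $N\ge2$, $b\in\R^{N-1}$ and $e\in\mathbb S^{N-2}$. There is a function $F(x,s,\zeta)$, depending only on $|b|$ and $b\cdot e$, such that $F(x,b\cdot y-t,e\cdot y)$ solves \eqref{RD} and the following hold.
\begin{enumerate}
\item $F$ is even in $x$ and nonincreasing in $|x|$, $F_s>0$, $F_\zeta>0$, and
\[
F(x,s,-\infty)=-1,\qquad F(x,s,+\infty)=B(x,s).
\]
\item The position $\xi(s)$ of the edge, defined for $s>0$ by $F(0,s,-\xi(s))=0$, satisfies
\[
\xi(s)\sim\frac{\pi\mu\,s}{\log s}\quad\text{as }s\to+\infty.
\]
\item As $s\to+\infty$, the functions $F+1$ on $\{\zeta\le-\xi(s)-s^{1/10}\}$ and $B-F$ on $\{\zeta\ge-\xi(s)+s^{1/10}\}$ tend to zero uniformly, faster than any power of $s$.
\end{enumerate}
\end{theorem}

Next we mix edges whose directions are orthogonal to $b$. Let $z$ be the orthogonal projection of $y$ onto $b^\perp$, a space of dimension $N-2$ if $b\ne0$ and $N-1$ if $b=0$. In the next two theorems, $F$ and $\xi$ are those of the case $b\cdot e=0$.

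A \emph{sheet} is a solution of \eqref{RD} of the form $u(x,s,z)$ which is even in $x$ and nonincreasing in $|x|$, and which satisfies $u\le B$, $u_s>0$ and $u(x,\pm\infty,z)=\pm1$. Thus \emph{for $b\neq0$ a sheet is a monotone traveling front with speed $c=1/|b|$}, and for $b=0$ it is an entire solution decreasing in time. Let $\cP\subset b^\perp$ be a closed convex neighborhood of the origin. We say that the sheet has \emph{outline} $\cP$ if, for every $\eps\in(0,1)$ and all large $s$,
\[
u\ge B-\eps\ \text{ for }z\in(1-\eps)\xi(s)\cP,\qquad u\le-1+\eps\ \text{ for }z\notin(1+\eps)\xi(s)\cP .
\]

\begin{theorem}[Mixing]\label{Th2}
Let $b\in\R^{N-1}$ and let $e_1,\dots,e_n$ be distinct unit vectors of $b^\perp$. There is $\tau_*$ such that, for all $\tau_1,\dots,\tau_n\ge\tau_*$, there exists a sheet $u$ with outline
\[
\{z\in b^\perp;\ e_i\cdot z\ge-1\text{ for }i=1,\dots,n\}
\]
which satisfies
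\[
u\le\overline u:=\min_{1\le i\le n}F(x,s,e_i\cdot z+\tau_i)\quad\text{everywhere}.
\]
Moreover, for large $s$,
\be\label{asy}
\overline u-u\le\frac Cs\quad\text{wherever $e_i\cdot z+\tau_i+\xi(s)<s^{3/4}$ holds for at most one $i$}.
\ee
Different sets of data $\{(e_i,\tau_i)\}$ give different sheets. If some $e_0\in b^\perp$ satisfies $e_0\cdot e_i>0$ for all $i$, then the $\tau_i$ can be arbitrary real numbers, and $e_0\cdot\nabla_zu>0$.
\end{theorem}

The number of edges can also be infinite.

\begin{theorem}[General outlines]\label{Th3}
Let $b\in\R^{N-1}$, and let $\mathcal K$ be any set of unit vectors of $b^\perp$ for which
\[
\cP_{\mathcal K}:=\{z\in b^\perp;\ e\cdot z\ge-1\text{ for all }e\in\mathcal K\}
\]
is bounded. Then there is a sheet with outline $\cP_{\mathcal K}$.
\end{theorem}

\begin{remark}
Here are some special cases.
\begin{itemize}
\item Let $N\ge4$ and $c>0$. Monotone traveling fronts with speed $c$ come in families with $n(N-2)$ parameters, for every $n$. At large height $X_N$ their cross-section is a plate of thickness $\mu^{-1}\log X_N$ over the set $\frac{\pi\mu X_N}{c\log X_N}\cP_{\mathcal K}$, to leading order. In $\R^4$ the outline can be a triangle, any other circumscribed polygon, or a disc.
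\item For $N=3$ and $n=1$ we get a monotone traveling front which is strictly monotone in two orthogonal directions and is not two-dimensional.
\item For $N\ge3$ and $b=0$ we get families with arbitrarily many parameters of entire solutions which are monotone in time and, under the condition on the directions used in \cite{GW}, also in the direction $e_0$.
\item For $N=2$, $b=0$ and $n=2$ we get ancient ovals, of width $\mu^{-1}\log|t|$ and length $2\pi\mu|t|/\log|t|$ to leading order.
\end{itemize}
\end{remark}

For the last result we recall the notion of Berestycki and Hamel \cite{BH}, in the form used in \cite{H,GW}. A solution $u$ is a \emph{transition front} if for each $t$ the space is divided into two open sets $\Omega_t^\pm$ by their common boundary $\Gamma_t$, which is covered by a bounded number of graphs, so that two conditions hold. First, $u\to\pm1$ in $\Omega^\pm_t$ as the distance to $\Gamma_t$ tends to infinity, uniformly in $t$. Second, for each $R$ there is $R'$ such that every ball of radius $R'$ centered on $\Gamma_t$ contains a ball of radius $R$ in $\Omega_t^+$ and another one in $\Omega_t^-$.

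\begin{theorem}[Changing shape]\label{Th4}
Let $N=2$ and $c>0$. There is a transition front $u$, even in $x$, with $u_t<0$, $u_y>0$ and $u(t,x,\pm\infty)=\pm1$, such that the following hold.
\begin{enumerate}
\item As $t\to+\infty$, $u(t,x,y+ct)$ converges uniformly to the profile of the traveling front of \cite{CGHNR} with speed $c$.
\item As $t\to-\infty$, the tip $Y(t)$, defined by $u(t,0,Y(t))=0$, satisfies $Y(t)\sim\pi\mu\,t/\log|t|$.
\end{enumerate}
In particular, $u$ is not a traveling front.
\end{theorem}

This solution has no counterpart in curve shortening flow, where a complete noncompact convex ancient solution is a line or a translating grim reaper \cite{BLT1}. We stress that our theorems are existence results. We do not prove that the solutions are unique, or that there are no others.

Section~3 contains the properties of the double layer. The edge solutions are constructed in Section~4 and mixed in Section~5. Theorem~\ref{Th4} is proved in Section~6.

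\medskip
{\bf Notations.}
\begin{itemize}
\item $W(u):=-\int_{-1}^uf$. We extend $f$ affinely to a $C^{1,1}$ function on $\R$, and fix $\delta\in(0,1/4)$ and $\gamma>0$ such that $f'(u)\le-\gamma$ for $|u|\ge1-2\delta$.
\item $\cL$ stands for $\Delta-\partial_t$. On functions of $(x,s,\zeta)$ with $\zeta=e\cdot y$,
\[
\cL=\partial_x^2+a\,\partial_s^2+2(b\cdot e)\,\partial_s\partial_\zeta+\partial_\zeta^2+\partial_s .
\]
This operator may be degenerate, so all regularity estimates are applied in the variables $(t,x,y)$. A subsolution satisfies $\cL v+f(v)\ge0$, in the viscosity sense if $v$ is only continuous.
\item $C$, $c'$ and $\kappa$ are positive constants which may change from line to line, and $\langle q\rangle:=\sqrt{1+|q|^2}$.
\item For large $s$ we use the scales
\[
L=\log s,\qquad w=e^{L^{1/3}},\qquad T=e^{L^{1/2}},\qquad X(s)=\int_2^s\frac{\pi\mu\,dr}{\log r}.
\]
Each of $L$, $w$, $T$, $s$ is eventually larger than any power of the preceding one.
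\end{itemize}

\section{The double layer}

\subsection{Preliminaries}

The first lemma is the energy estimate of Ambrosio and Cabr\'e \cite{AC}, with time as the monotone variable.

\begin{lemma}\label{energy}
Let $u$ solve \eqref{RD}, with $u_t\le0$ and $u\to1$ locally uniformly as $t\to-\infty$. Then $\int_{\mathcal B_R}W(u(t,\cdot))\le CR^{N-1}$ for every ball $\mathcal B_R$ of radius $R$, with $C=C(f,N)$.

Let $G$ be a locally uniform limit of translates of such solutions. If $G$ depends only on $x$, it is $\pm1$ or a translate of $g(\pm x)$. If $G$ depends only on $s$, it is $\pm1$.
\end{lemma}

\begin{proof}
The gradient of $u$ is bounded by a constant depending on $f$ and $N$. Hence
\[
\frac d{dt}\int_{\mathcal B_R}\Big(\frac12|\nabla u|^2+W(u)\Big)\le\int_{\partial\mathcal B_R}u_t\,\partial_\nu u\le-C\int_{\partial\mathcal B_R}u_t,
\]
and we integrate from $t=-\infty$. The bound passes to limits. If $G=G(x)$, it gives $\int_\R W(G)<\infty$, and the claim follows from the phase portrait. If $G=G(s)$, it gives $G(\pm\infty)\in\{-1,1\}$. Multiplying $aG''+G'+f(G)=0$ by $G'$, we then get $\int_\R G'^2=0$.
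\end{proof}

\begin{lemma}\label{tail}
Let $\phi$ be bounded and continuous in a closed ball of $(x,s,\zeta)$-space with center $q$ and radius $\rho\in(0,\infty]$. Let $\eta\ge0$ be a function such that $\cL\phi\ge\gamma\phi$ at the interior points where $\phi>\eta$. Then
\[
\phi(q)\le C\sup_{q'}e^{-\kappa|q-q'|}\eta(q')+Ce^{-\kappa\rho}\sup|\phi| .
\]
\end{lemma}

\begin{proof}
For small $\kappa$, the function $\Psi=e^{\kappa\langle\,\cdot\,-q\rangle}$ satisfies $\cL\Psi<\gamma\Psi$. So a positive maximum of $\phi/\Psi$ is attained on the boundary or at a point where $\phi\le\eta$.
\end{proof}

We shall also use the parabolic Harnack inequality along chains of unit cylinders. If $u(x,s,\zeta)$ is an entire solution and $\phi(x,s,\zeta)\ge0$ solves $\cL\phi+f'(u)\phi=0$, it gives
\be\label{harnack}
\phi(x,s,\zeta)\ge e^{-C(s'-s)}\phi(x',s',\zeta')\quad\text{if }s'-s\ge C(1+|x-x'|+|\zeta-\zeta'|).
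\ee
If $\phi$ is also bounded, it is either positive or identically zero.

\subsection{Asymptotic behaviour}

A double layer with $a=0$ can be obtained by letting the speed tend to infinity, as in \cite{T3}. The solutions $U(x,y-ct)$ of \cite{CGHNR} satisfy $u_y=-u_t/c$. So a subsequence converges to a function $B(x,-t)$ with $B(0,0)=0$ and with the same symmetry and monotonicity. Its limits as $s\to\pm\infty$ are even in $x$, hence equal to $\pm1$ by Lemma~\ref{energy}.

The logarithmic law in the next lemma is known in sharper form \cite{CGHNR,CGN}. We include a proof which also gives the bounds on derivatives. Let $Z:=\{|B|\le1-\delta\}$.

\begin{lemma}\label{layer}
The sets $Z\cap\{s\le s_0\}$ are compact. As $s\to+\infty$:
\begin{itemize}
\item[(i)] $B(h(s)+\cdot,s)\to g$ in $C^2_{loc}$, and $1-|B|+|B_x|+|B_{xx}|\le Ce^{-\kappa||x|-h(s)|}$;
\item[(ii)] $h(s)\sim L/(2\mu)$;
\item[(iii)] $B_s+|B_{xs}|\le s^{-1+o(1)}$ uniformly in $x$, and $B_s\ge s^{-1+o(1)}$ where $|x|-h(s)$ is bounded.
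\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{energy}, $B(\pm\infty,s)=-1$. Since also $B(0,-\infty)=-1$, the first claim follows. The function $J(s)=\int_0^\infty|B_x|B_s\,dx$ is bounded. Multiplying \eqref{eqB} by $B_x$ and integrating over $x>0$, we obtain
\be\label{J}
aJ'+J=q(s):=W(B(0,s))+\frac a2B_s(0,s)^2,\qquad\text{so}\quad J(s)=\int_0^\infty e^{-r}q(s-ar)\,dr .
\ee
In particular $J(+\infty)=0$. So any limit $G$ of $B(h(s_j)+x,s_j+s)$, with $s_j\to+\infty$, satisfies $G_xG_s\equiv0$. One of the two factors vanishes identically and $G(0,0)=0$, hence $G=g(x)$ by Lemma~\ref{energy}. It follows that $h'\to0$ and that $|x|-h(s)$ is bounded on $Z\cap\{s>0\}$. Lemma~\ref{tail} for $1\mp B$ and interior estimates complete the proof of (i).

Fix a small $\eps>0$. In $\{|x|<h(s)-R,\ s>s_1\}$, the quotient $\cL(1-B)/(1-B)$ is as close to $\mu^2$ as we wish if $R$ and $s_1$ are large. For $\eps'\ll\eps$ and $s_0>s_1$, the functions
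\[
e^{-(\mu\mp\eps)h(s_0)}\cosh\big((\mu\mp\eps)x\big)\,\big(\cosh\eps'(s-s_0)\big)^{\pm1}
\]
are thus a supersolution and a subsolution of the linear equation solved by $1-B$. Take $s_1$ so large that $2\mu h'\le\eps'$ on $[s_1,\infty)$. On the boundary of the domain, $1-B$ and the first function are then bounded below by a positive constant. The second function is bounded above in the whole domain. These bounds do not depend on $s_0$. By comparison, $1-B(0,s)=e^{-(\mu+o(1))h(s)}$. With interior estimates for $B_s(0,s)$, \eqref{J} and $h'\to0$, this gives
\[
J(s)=e^{-(2\mu+o(1))h(s)}.
\]

By \eqref{harnack} and (i), $B_s\le CJ(s-C)$ on $Z$. Lemma~\ref{tail} then gives $B_s\le e^{-(2\mu+o(1))h}$ for all $x$, and the same bound for $|B_{xs}|$ follows. Consequently the region $|x-h|>\eps h$ contributes only $o(J)$ to $J$. So at each large height $s'$ there is a point with $|x-h(s')|\le\eps h(s')$ and $B_s\ge J(s')/4$. By \eqref{harnack} with $s'=s+C\eps h(s)$, we get $B_s\ge e^{-(2\mu+C\eps)h}$ where $|x|-h(s)$ is bounded. Therefore $h'=e^{-(2\mu+o(1))h}$. This yields (ii), and then (iii).
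\end{proof}

\begin{lemma}\label{rigid}
Let $\widetilde B(x,s)$ be a continuous supersolution, nondecreasing in $s$, with $-1\le\widetilde B\le B$ and $\sup_x(B-\widetilde B)=O(s^{-2})$ as $s\to+\infty$. Then $\widetilde B\equiv B$.
\end{lemma}

\begin{proof}
Let $\phi_\ell(x,s)=B(x,s)-\widetilde B(x,s+\ell)$, and suppose that $\phi_\ell\le0$ on $Z$. By monotonicity in $s$, $\widetilde B(x,s+\ell)\ge1-\delta$ wherever $B\ge1-\delta$. So $\cL\phi_\ell\ge\gamma\phi_\ell$ where $\phi_\ell>0$, and $\phi_\ell\le0$ everywhere by Lemma~\ref{tail}.

By Lemma~\ref{layer}(iii), for each $\ell>0$ we have $\phi_\ell<0$ on $Z$ outside a compact set. Hence $\phi_\ell\le0$ on $Z$ for large $\ell$. If the least such $\ell\ge0$ were positive, $\phi_\ell$ would vanish at a point of $Z$. By the strong maximum principle it would vanish for all large $s$, a contradiction.
\end{proof}

\section{Edge solutions: Proof of Theorem \ref{Th1}}

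Our barriers determine the speed of the edge only up to a factor $1+o(1)$, so they cannot be ordered on an infinite time interval. We use a compactness argument instead, and the difficulty is to keep the edge from spreading out in the limit. As in the construction of ignition fronts in \cite{MRS,NR}, a lower bound on the speed will yield exponential decay ahead of the edge.

\subsection{Approximating solutions}

The function $\overline F=\min\{B(x,s),g(-\zeta)\}$ is a supersolution. For large $m$, solve \eqref{RD} in $\{s<m,\ t>-j\}$ with initial and boundary values $\overline F$, and let $j\to\infty$. The solutions decrease to a limit $F_m$, which we extend by $\overline F$ to $\{s\ge m\}$. It is a uniformly continuous supersolution in the whole space, even in $x$ and nonincreasing in $|x|$.

By comparison, $F_m$ is the largest function below $\overline F$ which is a subsolution in $\{s<m\}$. Comparing $F_m$ with its translates, we see that it depends only on $(x,s,\zeta)$ and is nondecreasing in $s$ and $\zeta$. By Lemma~\ref{rigid}, $F_m(x,s,+\infty)=B(x,s)$. Hence
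\[
\xi_m(s):=-\sup\{\zeta;\ F_m(0,s,\zeta)\le0\}
\]
is finite and nondecreasing for $s>0$. All constants in this section are independent of $m$.

The next lemma says that a thin layer cannot be long.

\begin{lemma}\label{dichotomy}
For all large $s\le m$ and all $d\ge0$,
\begin{align}
F_m(x,s,\zeta)&\ge1-L^{-10}&&\text{if }|x|\le L^{1/4},\ \zeta\ge-\xi_m(s-w)+w,\label{thick}\\
F_m(x,s',\zeta)&\le-1+Ce^{-\kappa d}&&\text{if }s'\le s-w-d,\ \zeta\le-\xi_m(s)-w-d.\label{dead}
\end{align}
\end{lemma}

\begin{proof}
Write $u=F_m$. We claim that, for every $\zeta$,
\be\label{alt}
u(0,s-w,\zeta-w)\le-1+\delta\qquad\text{or}\qquad u(L^{1/4},s,\zeta)\ge1-L^{-10}.
\ee
Along the diagonal from $(s-w,\zeta-w)$ to $(s,\zeta)$, place consecutive squares $Q_j$ of a fixed size. We take the size so large that each square contains the image, under $(t,y)\mapsto(s,\zeta)$, of a unit cylinder around its center. By monotonicity, $\int_{\R\times Q_j}(u_s+u_\zeta)$ is at most $C$ times the increment of $\int_\R(1+u)\,dx$ along the diagonal of $Q_j$. These increments add up to at most $\int_\R(1+B(x,s))\,dx\le CL$. So for some $j$,
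\[
\int_{\R\times Q_j}(u_s+u_\zeta)\le CL/w .
\]
The nonnegative functions $u_s$ and $u_\zeta$ solve the linearized equation. Also $u_{xx}+f(u)=u_t-\Delta_yu$, where $u_t=-u_s$ and $\nabla_yu=u_sb+u_\zeta e$. By interior estimates, $\int_\R|u_{xx}+f(u)|\,dx\le CL/w$ at the center of $Q_j$. Multiplying by $u_x$ and integrating from $x=+\infty$, we find there
\[
\Big|\frac12u_x^2-W(u)\Big|\le\eps^2:=CL/w\quad\text{for all }x.
\]
At $x=0$ this shows that $u$ is within $C\eps$ of $-1$ or of $1$. In the second case $|u_x|\le C(1-u)+C\eps$ gives $1-u\le C\eps e^{C|x|}$, which is less than $L^{-10}$ at $x=L^{1/4}$. By monotonicity, \eqref{alt} follows.

If $\zeta\ge-\xi_m(s-w)+w$, the first alternative fails, and we get \eqref{thick}. If $\zeta=-\xi_m(s)$, the second one fails. Then $u\le-1+\delta$ on $\{s'\le s-w,\ \zeta'\le\zeta-w\}$, and Lemma~\ref{tail} gives \eqref{dead}.
\end{proof}

\subsection{Sub- and supersolutions built on the grim reaper}

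Fix a small $\eps>0$ and a large $s$, and let $H\in[L/(4\mu),L/\mu]$ and $S=\pi/(2H)$. Let $D(x,r)$ be the signed distance, positive outside, to the boundary of the convex set
\[
\{(x,r)\in\R^2;\ |x|<H,\ Sr<\log\cos(Sx)\}.
\]
The curvature of this boundary equals $SD_r=Se^{Sr}$. So in the layer $\{|D|\le2L^{3/4}\}$ the function $D$ is smooth and
\be\label{GR}
0\le D_{rr}\le D_{xx}+D_{rr}=(1+o(1))SD_r,\qquad 0<D_r\le2e^{Sr}.
\ee
Let $\nu=e^{-L^{2/3}}$. By cutting off $g$, we obtain a smooth nonincreasing function $\hat g$ which equals $g$ on $[-L^{3/4}/2,L^{3/4}/2]$, equals $\pm1$ outside $[-L^{3/4},L^{3/4}]$, and satisfies $\hat g''+f(\hat g)=o(\nu)$ and $|\hat g''|\le C|\hat g'|+o(\nu)$. Following the usual pattern \cite{FM,C}, we define
\[
v_\pm(t,x,y)=\hat g\big(D(x,r_\pm)\mp K\nu t\big)\pm\nu,\qquad
\begin{cases}r_+=\rho+(1-\eps)St-\langle y\rangle,\\ r_-=\langle y\rangle-\rho+(1+\eps)St.\end{cases}
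\]
Thus $v_+$ describes a slab with an expanding hole, and $v_-$ a shrinking disc.

\begin{lemma}\label{barriers}
There is $K$ such that, for large $s$ and $0\le t\le2T^3$, the function $v_+$ is a supersolution if $\rho\ge L^3$, and $v_-$ is a subsolution as long as $\rho-(1+\eps)St\ge L^3$.
\end{lemma}

\begin{proof}
Since $K\nu t\le1$, the functions $v_\pm$ are locally constant outside the layer. Let $q$ be the argument of $\hat g$. In the layer, \eqref{GR} gives
\[
\Delta q=(1+o(1))SD_r+O(D_r/\langle y\rangle),\qquad|\nabla q|^2-1=-D_r^2/\langle y\rangle^2 .
\]
Where $\langle y\rangle\ge L^2$ we have $D_r/\langle y\rangle=o(SD_r)$. For $v_+$, the set $\{\langle y\rangle<L^2\}$ does not meet the layer. For $v_-$, we have $r_-\le-L^3/2$ on this set, so $D_r=o(\nu)$. The term $\eps SD_r|\hat g'|$ has the right sign, and we obtain everywhere
\[
\pm\big(\partial_tv_\pm-\Delta v_\pm-f(v_\pm)\big)\ge K\nu|\hat g'|\mp\big(f(\hat g\pm\nu)-f(\hat g)\big)-o(\nu).
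\]
If $|\hat g|\ge1-\delta$, the right-hand side is at least $\gamma\nu-o(\nu)$. Otherwise $|\hat g'|\ge c'$, and it is positive for large $K$.
\end{proof}

\subsection{The speed of the edge}

\begin{lemma}\label{lower}
For each $\eps>0$ there is $s_\eps$ such that, for $s_\eps\le s_1\le s_2\le m$,
\[
\xi_m(s_2)-\xi_m(s_1)\ge(1-\eps)\big(X(s_2)-X(s_1)\big)-T(s_2).
\]
\end{lemma}

\begin{proof}
Let $s$ be large, with $s+|b|T\le m$. Move the origin of the variables $(t,y)$ to a point whose $(s,\zeta)$-coordinates are $(s-C_1w,-\xi_m(s)-C_1w)$, where $C_1=4+2|b|$. Take $H=(1+\eps)L/(2\mu)$ and $\rho=w$. We compare $F_m$ with $v_+$ in $\{0\le t\le T,\ |y|\le T\}$, where $F_m$ is a solution.

For $t=0$ and $|y|\le2w$, \eqref{dead} gives $F_m\le-1+\nu\le v_+$. On the rest of the parabolic boundary we have $r_+\le-w$. There $v_+>1$ if $|x|\le H-2L^{3/4}$, and for the other values of $x$ we have $F_m\le B\le-1+\nu$ by Lemma~\ref{layer}. Hence $F_m\le v_+$.

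In particular $F_m<0$ at $t=(1-\eps)T$, $x=0$, $y=(1-\eps)St\,e$. The $s$-coordinate of this point is at least $s-T$. Therefore
\[
\xi_m(s)-\xi_m(s-T)\ge(1-\eps)^2ST-C_1w\ge(1-4\eps)\big(X(s)-X(s-T)\big).
\]
Consecutive intervals of this kind cover $[s_1,s_2]$ up to a length $CT(s_2)$, and $X'\to0$. The lemma follows after renaming $\eps$.
\end{proof}

\begin{lemma}\label{ahead}
For large $s\le m$ and $T^2\le d\le s/4$,
\[
B(x,s)-F_m(x,s,\zeta)\le e^{-d/L^4}\quad\text{if }\zeta\ge-\xi_m(s-2d)+d .
\]
\end{lemma}

\begin{proof}
{\bf Step 1. A subsolution.} Fix a large $s_1<m$ and let $T_1=T(s_1)$. For $s\ge s_1$, and with $L=\log s$ now variable, define
\[
r=\zeta+\xi_m(s_1)+\tfrac12\big(X(s)-X(s_1)\big)-3T_1,\qquad
\beta=\beta_1+\beta_2=e^{-r/L^3}+e^{-(s-s_1-T_1)/L^4},
\]
\[
O=\big\{s_1<s<m,\ \beta<h(s)-\tfrac12L^{1/4}\big\}.
\]
On $\overline O$ we have $\beta\le CL$, hence $r\ge-L^4/2$ and $s\ge s_1+T_1/2$. We compute
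\[
-\partial_s\beta_1=L^{-4}\Big(\frac{\pi\mu}2-\frac{3r}s\Big)\beta_1,\qquad-\partial_s\beta_2\ge\frac12L^{-4}\beta_2 .
\]
Where $r\ge\pi\mu s/12$, the function $\beta_1$ and its first two derivatives are smaller than $L^{-10}\beta_2$. So in all of $O$,
\be\label{beta}
-\cL\beta\ge c'L^{-4}\beta,\qquad|\nabla\beta|+|\cL\beta|\le CL^{-3}\beta,
\ee
where $\nabla$ is the gradient in $(s,\zeta)$. Let $\chi(x)\in[0,1]$ be even and smooth, equal to $0$ near the origin and to $1$ for $|x|\ge1$. For a small $\eps_0>0$, set
\[
v=B\big(|x|+\chi(x)\beta,s\big)-\eps_0L^{-4}\beta .
\]
Below, $B$ and its derivatives are evaluated at $(|x|+\chi\beta,s)$. For $|x|\ge1$,
\[
\cL v+f(v)=B_x\,\cL\beta+f(v)-f(B)+O\big(|\nabla\beta|^2+|B_{xs}||\nabla\beta|\big)+o(L^{-4}\beta).
\]
All error terms are $o(L^{-4}\beta)$, by \eqref{beta}, $\beta\le CL$ and Lemma~\ref{layer}(iii). The first term is at least $c'|B_x|L^{-4}\beta$. If $|B|\ge1-\delta$, then $f(v)-f(B)\ge\gamma\eps_0L^{-4}\beta$. Otherwise $|B_x|\ge c'$, and the first term dominates for small $\eps_0$.

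For $|x|\le1$, the argument of $B$ is at most $h-\frac12L^{1/4}+1$. So $B\ge1-\delta$, and the terms containing $B_x$ or $B_{xx}$ are bounded by $C(\beta+\beta^2)e^{-\kappa L^{1/4}}=o(L^{-4}\beta)$. In all cases
\be\label{strict}
\cL v+f(v)\ge c'L^{-4}\beta\ge c_m>0\quad\text{in }O .
\ee

{\bf Step 2. $v\le F_m$ on $\partial O$.} For $s\ge s_1$ we have
\[
\tfrac14\big(X(s)-X(s_1)\big)+3T_1\ge T+2w+L^4,
\]
as one sees by treating $s\le2s_1$ and $s>2s_1$ separately. Together with Lemma~\ref{lower} for $\eps=1/4$, this shows that \eqref{thick} applies whenever $s_1+T_1/2\le s\le m$ and $r\ge-L^4$.

Consider the part of $\partial O$ where $\beta=h-\frac12L^{1/4}$. If $|x|\le L^{1/4}$, then $v\le1-c'L^{-3}\le F_m$. If $|x|\ge L^{1/4}$, then $v\le-1+Ce^{-\kappa L^{1/4}}-c'L^{-3}<-1$.

On the part where $s=m$ we have $F_m=\min\{B,g(-\zeta)\}$ and $v\le B$. By \eqref{thick}, $g(-\zeta)>0$ at $r=-L^4$, so that $\zeta\ge r+L^4$. Hence $1-g(-\zeta)\le Ce^{-\kappa(r+L^4)}\le\eps_0L^{-4}\beta_1\le1-v$.

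{\bf Step 3. Sliding.} Let $u^\ell=F_m(x,s+\ell,\zeta+\ell)$ for $\ell\ge0$. The function $M(\ell)=\sup_O(v-u^\ell)$ is continuous. It is nonpositive for large $\ell$, because $\sup v<1$ and, on $\{v>-1\}$, $x$ is bounded and $\zeta$ is bounded below.

If $M(0)>0$, choose $\ell$ such that $0<M(\ell)\sup|f'|<c_m/2$. By Step 2, for small $\eta>0$ the function $v-u^\ell-\eta\langle(x,s,\zeta)\rangle$ has a positive interior maximum. At this point \eqref{strict} gives $c_m\le f(v)-f(u^\ell)+C\eta\le c_m/2+C\eta$, a contradiction. Hence $v\le F_m$, and $B-F_m\le C\beta$ on $\overline O$.

Finally, take $s_1=s-2d$. At the point in the statement, $r\ge d/2$ and $C\beta\le e^{-d/L^4}$.
\end{proof}

\begin{lemma}\label{upper}
For each $\eps>0$ there is $s_\eps$ such that, for $s_\eps\le s_1\le s_2\le m/2$,
\[
\xi_m(s_2)-\xi_m(s_1)\le(1+\eps)\big(X(s_2)-X(s_1)\big)+T(s_2)^3.
\]
\end{lemma}

\begin{proof}
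Let $s\le m/2$ be large. Take
\[
H=(1-\eps)L/(2\mu),\quad d=2T^2,\quad t_1=(1+\eps)T^3,\quad\rho=(1+\eps)St_1+T .
\]
Move the origin of $(t,y)$ to a point with $(s,\zeta)$-coordinates $(s+2d+2|b|\rho,\,-\xi_m(s)+d+\rho+L)$. At $t=0$, $v_->-1$ only where $|x|\le H+L^{3/4}$ and $|y|\le\rho+L$. There $F_m\ge1-\nu\ge v_-$, by monotonicity, Lemma~\ref{ahead} at height $s+2d$, and Lemma~\ref{layer}. By comparison, $F_m>0$ at $(t_1,0,0)$. Since $\rho=o(T^3)$, the $s$-coordinate of this point is at most $s-T^3$. Therefore
\[
\xi_m(s)-\xi_m(s-T^3)\le d+\rho+L\le(1+4\eps)\big(X(s)-X(s-T^3)\big),
\]
and we sum over consecutive intervals.
\end{proof}

\subsection{Completion of the proof}

Let $s\le m/4$ be large and $s^{1/10}\le d\le s/2$. By Lemma~\ref{upper}, $|\xi_m(s\pm d)-\xi_m(s)|\le d/3$. We apply Lemma~\ref{ahead} with $d/2$, and \eqref{dead} at height $s+d$ with $d/3$, to get
\be\label{local}
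\begin{aligned}
B-F_m&\le e^{-d/(2L^4)}&&\text{if }\zeta\ge-\xi_m(s)+d,\\
F_m+1&\le Ce^{-\kappa d}&&\text{if }\zeta\le-\xi_m(s)-d .
\end{aligned}
\ee
Fix a large $s_0$ and translate $F_m$ in $\zeta$ so that $\xi_m(s_0)=0$. By Lemma~\ref{upper}, $\xi_m(s)$ is then bounded in $m$ for each $s\ge s_0$. Along a subsequence, $F_m$ converges locally uniformly to an entire solution $F\le B$ with the same symmetry and monotonicity.

By \eqref{local}, $F(x,s,-\infty)=-1$, and Lemma~\ref{rigid} applies to $F(x,s,+\infty)$, which therefore equals $B$. So neither $F_\zeta$ nor $F_s$ vanishes identically, and both are positive. It follows that $\xi_m\to\xi$ pointwise. Hence \eqref{local} and Lemmas~\ref{lower} and~\ref{upper} hold for $F$ and $\xi$. Theorem~\ref{Th1} is proved.\qed

\medskip
We record one more estimate for later use:
\be\label{Fs}
F_s\ge c'e^{-|s|^{1/5}}\quad\text{on }\{|F|\le1-\delta\}.
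\ee
Consider first the part of this set where $s$ is bounded above. There $x$ and $s$ are bounded and $\zeta$ is bounded below, and \eqref{Fs} holds because $F_s\to B_s>0$ as $\zeta\to+\infty$. For large $s$, the points of the set satisfy $|x|\le CL$ and $\zeta\ge-\xi(s)-s^{1/10}$. Let $s'=s+Cs^{1/10}$. By \eqref{local}, interior estimates and Lemma~\ref{layer}(iii), $F_s(h(s'),s',\zeta+3s^{1/10})\ge s^{-2}$. Now \eqref{Fs} follows from \eqref{harnack}.

\section{Mixing edges: Proofs of Theorems \ref{Th2} and \ref{Th3}}

In this section $b\cdot e=0$, and $\cL=\partial_x^2+\Delta_z+a\partial_s^2+\partial_s$ on functions of $(x,s,z)$. The function $\overline u$ is a supersolution, and we need a subsolution below it. We round off the ridges of the polytope, as in \cite{GW}, and compose $F$ with the distance to the resulting surface. If this surface were allowed to depend on $s$, a term $F_{s\zeta}$ of unknown sign would appear. We therefore let it depend on a free parameter $p$, and take a penalized supremum over $p$.

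\subsection{A strict supersolution of the linearized equation}

The penalization is provided by the following lemma. Its proof uses the Liouville argument of \cite{BCN,GG,AC}, which is available because $F$ depends on three variables.

\begin{lemma}\label{gap}
There are $\lambda>0$ and functions $\psi(x,s,\zeta)$ and $\psi_B(x,s)$, bounded in $C^2$ and with positive infima, such that
\[
(\cL+f'(F))(e^{-\lambda s}\psi)\le-e^{-\lambda s},\qquad(\cL+f'(B))(e^{-\lambda s}\psi_B)\le-e^{-\lambda s}.
\]
\end{lemma}

\begin{proof}
If $a=0$, take $\psi=\psi_B=1$ and $\lambda=1+\sup f'$. If $a=1/c^2>0$, put $\eta=cs$ and $\lambda=c^2/2$. In the variables $(x,\eta,\zeta)\in\R^3$ we have $\cL=\Delta+c\partial_\eta$, and it suffices to find a bounded positive solution of
\[
\mathcal H_F\psi=1,\qquad\mathcal H_F:=-\Delta-f'(F)+c^2/4 .
\]
The $C^2$ bound and the positive lower bound then follow from the equation.

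The operator $\mathcal H_F$ annihilates the positive function $e^{c\eta/2}F_\eta$. So $\mathcal H_F\psi_R=1$ has a positive solution in the ball $\mathcal B_R$ about the origin with zero boundary values, and $\psi_R$ increases with $R$. If $\max\psi_R$ stays bounded, we take $\psi=\lim\psi_R$. The same will apply to $B$, viewed as a function of three variables. In that case the limit is the least positive solution, so it does not depend on $\zeta$.

Assume that $\max\psi_R\to+\infty$. Extend $\psi_R$ by zero, divide it by its maximum, and move a maximum point to the origin. In the limit we get a limit $G$ of translates of $F$, and a Lipschitz function $0\le\phi\le1$ with $\phi(0)=1$ and $\mathcal H_G\phi\le0$ weakly. If $Q$ is the quadratic form of $\mathcal H_G$, then
\[
Q(\chi\phi)\le\int\phi^2|\nabla\chi|^2\quad\text{for every cutoff function }\chi .
\]
Since $f'(G)\le CW(G)$, this inequality and Lemma~\ref{energy} give $\int_{\mathcal B_R}\phi^2\le CR^2$ for $R\ge1$. With logarithmic cutoffs $\chi_j\to1$ we therefore have $\limsup_jQ(\chi_j\phi)\le0$. For any positive solution $\Phi$ of $\mathcal H_G\Phi=0$,
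\[
Q(\chi_j\phi)=\int\Phi^2\,|\nabla(\chi_j\phi/\Phi)|^2,
\]
so $\Phi$ is a multiple of $\phi$. Thus there are constants $\alpha_1,\alpha_2\ge0$ with
\[
G_\eta=\alpha_1e^{-c\eta/2}\phi,\qquad G_\zeta=\alpha_2e^{-c\eta/2}\phi .
\]

{\bf Case 1: $\alpha_2>0$.} The positive function $G_\zeta$ is constant along lines with direction $(0,\alpha_2,-\alpha_1)$. But it tends to zero along them, which is absurd.

{\bf Case 2: $\alpha_1=\alpha_2=0$.} By Lemma~\ref{energy}, $G$ is $\pm1$ or a planar front. These solutions are stable, so $Q(\chi_j\phi)\ge\frac{c^2}4\int\chi_j^2\phi^2$, a contradiction.

{\bf Case 3: $\alpha_1>0=\alpha_2$.} Now $G=G(x,\eta)$ is strictly increasing in $\eta$, and converges uniformly as $\eta\to+\infty$ to a limit $G^+(x)$. By Lemma~\ref{energy}, $G^+$ is $1$ or a planar front, and $G(\pm\infty,\eta)$ are constants. These constants must be $G^+(\pm\infty)$. As a function of $x$, $G$ is monotone, or else even about a point and nonincreasing away from it. If $G^+=1$, this forces $G\equiv1$, which is false. If $G^+$ is a planar front, $G$ is strictly monotone in $x$. As in \eqref{J}, the bounded positive function $J=\int_\R|G_x|G_\eta\,dx$ then solves $J'+cJ=0$ on $\R$, which is impossible.
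\end{proof}

\subsection{A smoothed polytope}

Let $c_0\in(0,1)$ be given. We shall choose, in this order, a small $\eps_1$, a very negative $p_0$, a large $K$ and a large $\tau_*$. They depend on $c_0$, but not otherwise on $n$ or on the data $(e_i,\tau_i)$, where $\tau_i\ge\tau_*$.

By Lemmas~\ref{lower} and~\ref{upper}, $\xi(s+rs^{1/10})-\xi(s)=(r+o(1))s^{1/10}X'(s)$ uniformly for $|r|\le1$. Mollify $\xi$ at the scale $s^{1/10}$, and continue the result to the left of a large value of $s$ with a small positive slope. This gives a smooth function $\bar\xi$ on $\R$, with bounded second derivative, such that
\be\label{xibar}
\frac{c'}{\log(2+p^+)}\le\bar\xi'(p)\le\eps_1\ \text{ for all }p,\qquad|\bar\xi(s)-\xi(s)|\le s^{1/10}\ \text{ for large }s.
\ee
Define
\[
\varrho(p)=\tau_*+\log(1+e^p),\qquad k(p)=\varrho(p)^{-2/3},\qquad\sigma(p)=\eps_1\Big(\frac\pi2-\arctan p\Big).
\]
For $p\ge p_0$ and large $\tau_*$,
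\be\label{size}
\tau_*+\bar\xi(p)\ge c'\varrho/\log\varrho .
\ee
Let $\ell_i=e_i\cdot z+\tau_i+\bar\xi(p)$ and consider the convex set
\[
\Omega_p=\Big\{z\in b^\perp;\ \sum_ie^{-k\ell_i}<1\Big\}.
\]
On $\partial\Omega_p$ the weights $\omega_i=e^{-k\ell_i}$ have sum one, and we set
\[
\bar e=\sum_i\omega_ie_i,\qquad V=1-|\bar e|^2=\sum_{i,j}\omega_i\omega_j(1-e_i\cdot e_j),\qquad\mathcal E=-\sum_i\omega_i\log\omega_i .
\]
We say that the data are \emph{admissible} if, for all $p\ge p_0$, we have $0\in\Omega_p$ and
\be\label{adm}
|\bar e|\ge c_0,\qquad\mathcal E<\varrho^{1/4}V+\varrho^{-2}\qquad\text{on }\partial\Omega_p .
\ee
Let $d_p$ be the signed distance to $\partial\Omega_p$, positive inside, and let
\[
\vartheta(p,z)=d_p(z)-\bar\xi(p)-\sigma(p).
\]
Since $\Omega_p\subset\{\ell_i>0\}$, we have $\vartheta\le\min_i(e_i\cdot z+\tau_i)$.

\begin{lemma}\label{geometry}
For admissible data, $\vartheta$ is smooth in $\{d_p<c_0/(2k)\}$, and there
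\[
|\nabla_z\vartheta|=1,\qquad0\le\vartheta_p\le2\eps_1/c_0,\qquad|\Delta_z\vartheta|\le\tau_*^{-1/2}\,\vartheta_p .
\]
\end{lemma}

\begin{proof}
We have $\Omega_p=\{\Psi<0\}$ with $\Psi=k^{-1}\log\sum_ie^{-k\ell_i}$, and $0\le\nabla_z^2\Psi\le k\,\mathrm{Id}$ everywhere. On $\partial\Omega_p$,
\[
\nabla_z\Psi=-\bar e,\qquad\Delta_z\Psi=kV,\qquad\Psi_p=-\bar\xi'+(1/k)'\mathcal E,
\]
with $0\le(1/k)'\le\varrho^{-1/3}$. By Taylor's formula, every boundary point has an interior tangent ball of radius $c_0/k$. This gives the smoothness. Evaluating $\bar e$, $V$ and $\mathcal E$ at the nearest boundary point, we get $|\Delta_z\vartheta|\le2kV/c_0$ and
\[
\vartheta_p=\frac{\bar\xi'-(1/k)'\mathcal E}{|\bar e|}-\bar\xi'+|\sigma'|
\ge\frac12\bar\xi'V-\frac{\varrho^{-1/12}V+\varrho^{-7/3}}{c_0}+\frac{\eps_1}{1+p^2}\ge\frac14\bar\xi'V
\]
for large $\tau_*$. The lemma follows from \eqref{xibar}.
\end{proof}

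\subsection{A subsolution}

We first remove the dependence on $\zeta$ far from the edge. Let $\chi_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
\[
\chi=\chi_0\Big(\frac{\zeta+\bar\xi(s)}{\sqrt{\varrho(s)}}\Big),\qquad
\widehat F=(1-\chi)F+\chi B,\qquad\widehat\psi=(1-\chi)\psi+\chi\psi_B .
\]
Let $\nu(s)=\eps_2\exp\big(-(s^2+s_2^2)^{1/5}\big)$, with $s_2$ so large that $|\cL\nu|\le\gamma\nu/2$. Only values $s\ge p_0-C$ will matter. In this range,
\[
|B-F|+|\nabla(B-F)|\le\nu\quad\text{on the support of }\chi,
\]
with a constant $\eps_2$ which tends to zero as $\tau_*\to+\infty$. For large $s$ this follows from \eqref{local} with $d=\sqrt s/2$, and for bounded $s$ from $F(x,s,+\infty)=B$. The derivatives of $\chi$ are $O(\tau_*^{-1/2})$. Hence, for large $\tau_*$,
\be\label{hat}
\begin{gathered}
|\cL\widehat F+f(\widehat F)|\le C\nu,\qquad\widehat F_\zeta\ge0,\qquad\widehat F_s\ge F_s-C\nu,\\
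(\cL+f'(\widehat F))(e^{-\lambda s}\widehat\psi)\le-\tfrac12e^{-\lambda s}.
\end{gathered}
\ee
For $p\ge p_0$, let $E=e^{\lambda(p-s)}$ and
\[
v_p(x,s,z)=\widehat F-E\widehat\psi-K\nu(s),\qquad\underline u=\max\Big\{-1,\ \sup_{p\ge p_0}v_p\Big\}.
\]
Here and in the next proof, $F$, $\widehat F$ and $\widehat\psi$ are evaluated at $(x,s-\sigma(p),\vartheta(p,z))$.

\begin{proposition}\label{sub}
For admissible data, $\underline u$ is a continuous subsolution of \eqref{RD}, and $\underline u\le\overline u$.
\end{proposition}

\begin{proof}
For large $K$ we have $v_p\le F\le\overline u$. If $v_p>-1$, then $E\le C$, so $p\le s+C$. Hence $\underline u$ is continuous. Consider a point where $\underline u>-1$, and a value of $p$ at which the supremum is attained. It suffices to show that $v_p$ is $C^2$ near this point and that $\cL v_p+f(v_p)\ge0$ at the point.

{\bf Step 1. Regularity.} If $d_p\ge c_0/(2k)$, then
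\[
\vartheta+\bar\xi(s-\sigma)\ge\tfrac12c_0\varrho(p)^{2/3}+\bar\xi(s)-\bar\xi(p)-C\ge3\sqrt{\varrho(s)} .
\]
The last inequality is clear if $\varrho(p)\ge\varrho(s)/2$. Otherwise $s-p\ge\varrho(s)/2$, and it follows from \eqref{xibar}. So near such a point $\chi=1$ and $v_p$ does not involve $\vartheta$. The terms containing $\vartheta$ below are then absent. At all other points Lemma~\ref{geometry} applies.

{\bf Step 2. Consequences of maximality.} We have
\[
\partial_pv_p=|\sigma'|(\widehat F_s-E\widehat\psi_s)+\vartheta_p(\widehat F_\zeta-E\widehat\psi_\zeta)-\lambda E\widehat\psi\le0,
\]
with equality if $p>p_0$. By \eqref{hat},
\be\label{gain}
|\sigma'|F_s+\vartheta_p\widehat F_\zeta\le C(E+\nu).
\ee
We claim that $E\le C\eps_1$, with $C$ independent of $\eps_1$. If $p>p_0$, this follows from the equality. If $p=p_0$, the condition $v_p>-1$ gives
\[
E\le\min\big\{e^{\lambda(p_0-s)},\ C(1+B(0,s))\big\},
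\]
which is less than $\eps_1$ for all $s$ when $p_0$ is very negative.

{\bf Step 3. The differential inequality.} We now keep $p$ fixed. Since $|\nabla_z\vartheta|=1$, \eqref{hat} gives
\[
\cL v_p+f(v_p)\ge\frac E2-CE^2+(\widehat F_\zeta-E\widehat\psi_\zeta)\Delta_z\vartheta-C\nu-\frac\gamma2K\nu+f(v_p)-f(v_p+K\nu).
\]
By Lemma~\ref{geometry} and \eqref{gain}, the term with $\Delta_z\vartheta$ is at least $-C\tau_*^{-1/2}(E+\nu)$. So for small $\eps_1$ and large $\tau_*$,
\[
\cL v_p+f(v_p)\ge\frac E4-C\nu-\frac\gamma2K\nu+f(v_p)-f(v_p+K\nu).
\]
If $|F|\ge1-\delta$, the last difference is at least $\gamma K\nu$, and the right-hand side is positive for large $K$. If $|F|\le1-\delta$, then \eqref{gain} and \eqref{Fs} give
\[
E\ge\frac{c'e^{-|s|^{1/5}}}{1+p^2}-C\nu .
\]
Since $p_0\le p\le s+C$, this exceeds any given multiple of $\nu(s)$ once $\eps_2$ is small enough. So the right-hand side is again positive for large $\tau_*$.
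\end{proof}

\subsection{Completion of the proofs}

For admissible data, solve \eqref{RD} for $t>-j$ with initial value $\overline u$, and let $j\to\infty$. The solutions decrease to the largest entire solution $u$ below $\overline u$, and $u\ge\underline u$ by Proposition~\ref{sub}. This solution is even in $x$ and nonincreasing in $|x|$. By maximality it depends only on $(x,s,z)$, and it is nondecreasing in $s$ and in every direction $e_0$ with $e_0\cdot e_i\ge0$ for all $i$.

For large $s$, the choice $p=s-s^{1/3}$ gives
\be\label{low}
u(x,s,z)\ge F\big(x,s,d_p(z)-\bar\xi(p)\big)-C/s,\qquad\bar\xi(p)=\xi(s)+O(s^{1/3}).
\ee
In particular, by Theorem~\ref{Th1},
\be\label{inside}
u\ge B-C/s\quad\text{where }d_p\ge s^{3/4}/3 .
\ee

\begin{proof}[Proof of Theorem \ref{Th2}]
We first check admissibility. Let $2c_0$ be the least positive distance from the origin to the convex hull of a subset of $\{e_1,\dots,e_n\}$. By \eqref{size}, $e^{-k\ell_i}$ tends to zero as $\tau_*\to+\infty$, uniformly on $\{p\ge p_0,\ e_i\cdot z\ge0\}$. For any $z$, the convex hull of the vectors $e_i$ with $e_i\cdot z<0$ does not contain the origin. So $0\in\Omega_p$ and $|\bar e|\ge c_0$ for large $\tau_*$.

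Let $\omega=1-\max_i\omega_i$. Since the $e_i$ are distinct, $V\ge c'\omega$, while $\mathcal E\le C\omega\log(2/\omega)$. Distinguishing $\omega\ge\varrho^{-3}$ from $\omega<\varrho^{-3}$, we see that
\be\label{entropy}
\text{the second inequality in \eqref{adm} holds whenever }\varrho\ge\varrho_0(e_1,\dots,e_n).
\ee
Thus the data are admissible for large $\tau_*$.

Let $s$ be large and $\ell_i^*=e_i\cdot z+\tau_i+\xi(s)$. We have $d_p\ge\min_i\ell_i-k^{-1}\log n$ wherever the right-hand side is positive. So \eqref{inside} applies if $\min_i\ell_i^*\ge s^{3/4}/2$. If $\min_i\ell_i^*\le-s^{1/10}$, then $\overline u\le-1+1/s$. These two facts show that $u$ is a sheet with the stated outline, and they prove \eqref{asy} in both regions.

It remains to consider points where $-s^{1/10}<\ell_i^*<s^{3/4}/2$ and $\ell_j^*\ge s^{3/4}$ for $j\ne i$. In the ball of radius $\frac34s^{3/4}$ about $z$ we have $\sum_{j\ne i}e^{-k\ell_j}\le\exp(-c's^{1/12})$. So in this ball $\partial\Omega_p$ lies within $1/s$ of the hyperplane $\{\ell_i=0\}$. Hence $d_p(z)=\ell_i+O(1/s)$, and \eqref{asy} follows from \eqref{low}.

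The outline determines the $e_i$, since its boundary touches the unit sphere exactly at the points $-e_i$. Suppose that two sets of shifts with $\tau_i'-\tau_i=\tau>0$ give the same solution. Applying \eqref{asy} along the line $\R e_i$, we get
\[
F(0,s,\zeta+\tau)-F(0,s,\zeta)\le C/s\quad\text{for }|\zeta+\xi(s)|\le2s^{1/10}.
\]
This is impossible for large $s$, because $F(0,s,\cdot)$ increases by almost $2$ on this interval.

Finally, if $e_0\cdot e_i>0$ for all $i$, a translation along $e_0$ makes all the $\tau_i$ as large as we wish. The nonnegative function $e_0\cdot\nabla_zu$ is positive, since $u\to-1$ in the direction $-e_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
By Theorem~\ref{Th2} we may assume that $\mathcal K$ is infinite. Let $e_1,e_2,\dots$ be distinct and dense in $\mathcal K$. The polytopes $\cP_n$ defined by the first $n$ directions decrease to $\cP_{\mathcal K}$, so some $\cP_{n_0}$ is contained in a ball $\{|z|\le R\}$. Take $c_0=1/(2R)$ and $\tau_1=\dots=\tau_{n_0}=\tau_*$.

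For any $n\ge n_0$ and any further shifts $\tau_i\ge\tau_*$, we have $|z|\le R(\tau_*+\bar\xi)$ on $\partial\Omega_p$. If the second inequality in \eqref{adm} holds, then \eqref{size} gives
\[
\bar e\cdot z=\frac{\mathcal E}k-\sum_i\omega_i\tau_i-\bar\xi\le2\varrho^{11/12}-(\tau_*+\bar\xi)\le-\frac12(\tau_*+\bar\xi)
\]
for large $\tau_*$, so the first inequality holds too. We fix $\tau_*$ so large that, in addition, the first $n_0$ data are admissible.

Suppose that the first $n\ge n_0$ data are admissible, and add $e_{n+1}$. By \eqref{entropy}, the second inequality in \eqref{adm} holds for all $p$ above some value, whatever $\tau_{n+1}$ is. The remaining values of $p$ form a compact interval, on which the sets $\Omega_p$ are uniformly bounded. On this interval the strict inequality persists by continuity if $\tau_{n+1}$ is large. The same reasoning keeps $0$ in $\Omega_p$. We choose such a shift with $\tau_{n+1}\ge\max\{\tau_*,n+1\}$, and continue by induction.

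The corresponding solutions $u_n$ decrease, by maximality, to a solution $u$. The constant in \eqref{inside} does not depend on $n$. Since $\sum_ie^{-k\tau_i}\le n_0+1/k$, we have
\[
d_p(z)\ge\inf_{e\in\mathcal K}e\cdot z+\bar\xi(p)-k^{-1}\log(n_0+1/k)
\]
wherever the right-hand side is positive. So, for large $s$, $u\ge B-C/s$ wherever $\inf_{\mathcal K}e\cdot z+\xi(s)\ge s^{3/4}$. On the other hand, $u\le u_n$ for every $n$, and $u_n$ has outline $\cP_n$. Hence $u$ is a sheet with outline $\cP_{\mathcal K}$.
\end{proof}

\section{A front with changing shape: Proof of Theorem \ref{Th4}}

We apply Theorem~\ref{Th1} with $N=2$, $b=1/c$ and $e=1$, and set
\[
u(t,x,y)=F(x,y/c-t,y).
\]
Then
\be\label{speed}
0<-u_t<c\,u_y .
\ee
Moreover $u(t,x,\pm\infty)=\pm1$, and $u\to1$ locally uniformly as $t\to-\infty$.

{\bf Step 1. The limits in time.} We have $u(t,x,cs+ct)=F(x,s,cs+ct)$. As $t\to+\infty$ this tends to $B(x,s)$, uniformly for $x\in\R$ and bounded $s$. For $t\ge0$ the difference is uniformly small when $s$ is large, by Theorem~\ref{Th1}. It is also small when $s$ is very negative, because $-1<F\le B$. This proves the first assertion.

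The tip is $Y(t)=-\xi(s)$, where $s+\xi(s)/c=-t$. As $t\to-\infty$ we get $s\sim|t|$, and the second assertion follows. So the lowest point of $\{u(t,\cdot)\ge0\}$ is at height $o(|t|)$ as $t\to-\infty$, and at height $ct+o(1)$ as $t\to+\infty$. Hence $u$ is not a traveling front.

{\bf Step 2. $u$ is a transition front.} Let $\Omega_t^\pm=\{\pm u(t,\cdot)>0\}$. Their common boundary $\Gamma_t$ is a graph over the $x$-axis. Let $v$ be any limit of space-time translates of $u$ with $|v(0,0,0)|<1$.

By \eqref{speed}, the limits $v^\pm$ of $v$ as $y\to\pm\infty$ do not depend on $t$. By Lemma~\ref{energy}, each of them is $\pm1$ or a planar front. Also $v^+\not\equiv-1$ and $v^-\not\equiv1$. So $v(0,\cdot)$ is positive on arbitrarily large discs and negative on arbitrarily large discs.

By compactness, for all $\eps,R>0$ there is $R'$ with the following property. If $|u(t,x,y)|\le1-\eps$, then the disc of radius $R'$ about $(x,y)$ contains a disc of radius $R$ in $\Omega_t^+$ and another one in $\Omega_t^-$. In particular it meets $\Gamma_t$. Both conditions in the definition of a transition front follow.\qed

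\end{document}
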